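\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,titlesec,hyperref}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{3pt}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{\bf Three arcs, balanced curves, and quasimorphisms on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jia and Webb proved that the group of Hamiltonian diffeomorphisms of the two-sphere carries infinitely many independent $C^0$-continuous homogeneous quasimorphisms that vanish on the stabiliser of every $\eps$-balanced curve. They deduced that the space of equators is unbounded in every quantitative fragmentation metric. We give a short proof of both theorems. The hard step of the original argument, the hyperbolicity of a graph of curves, is reduced to an elementary area estimate for the complement of three arcs.
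\end{abstract}

\noindent{\it Keywords}: Quasimorphisms, area-preserving maps, hyperbolic graphs

\tableofcontents

\section{Introduction}

Fix an area form $\omega$ on $S^2$ with total area $1$. Throughout, $G$ is either the group $\Ham(S^2)$ of Hamiltonian diffeomorphisms or the group $\Homeo_0(S^2,\omega)$ of area-preserving homeomorphisms isotopic to the identity. A \emph{curve} is a simple closed curve, not necessarily smooth, and its \emph{sides} are the two components of its complement. A curve is \emph{$\eps$-balanced} if each side has area at least $\eps$. An \emph{equator} is a smooth curve whose sides have area $\frac12$.

Let $0<A<1$. The \emph{$A$-quantitative fragmentation distance} $d_A(\alpha,\beta)$ between two equators is the least $N$ such that $\beta=h_1\cdots h_N\alpha$, where each $h_i\in\Ham(S^2)$ is supported in a disk of area at most $A$. Our aim is a simpler proof of the two main theorems of Jia and Webb \cite{JW}. The first is the following.

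\begin{theorem}[Jia--Webb]\label{thm:diameter}
For each $A\in(0,1)$, the metric $d_A$ on the space of equators is unbounded.
\end{theorem}

The statement and our proof remain valid for the orbit of an equator under $\Homeo_0(S^2,\omega)$, with the $h_i$ taken in that group.

The same question for the Hofer metric was known as the equator conjecture. Polterovich and Shelukhin \cite{PS} recently settled it using Lagrangian Floer theory in a symmetric product of the sphere. The $L^p$ metrics were treated by Brandenbursky and Shelukhin \cite{BS}. We use neither result.

Khanevsky \cite{Kha}, working with diameters of the disk, showed how to obtain such unboundedness statements from quasimorphisms that vanish on stabilisers. Quasimorphisms on $\Ham(S^2)$ were constructed by Entov--Polterovich \cite{EP} and Gambaudo--Ghys \cite{GG}, and $C^0$-continuous ones by Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith \cite{CHMSS}. Those needed for Theorem~\ref{thm:diameter} come from the second theorem of \cite{JW}.

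\begin{theorem}[Jia--Webb]\label{thm:qm}
Let $G$ be $\Ham(S^2)$ or $\Homeo_0(S^2,\omega)$, and let $\eps>0$. There is an infinite-dimensional space of $C^0$-continuous homogeneous quasimorphisms on $G$ that vanish on the stabiliser of every $\eps$-balanced curve.
\end{theorem}

\subsection*{Method and outline of the proof.}
We keep the plan of \cite{JW}, which is modelled on work of Bowden, Hensel and Webb \cite{BHW}: show that a graph of balanced curves is hyperbolic, and apply the criterion of Bestvina and Fujiwara \cite{BF}. Most of the work in \cite{JW} goes into hyperbolicity. To pass from a curve $\alpha$ to a curve $\beta$, Jia and Webb consider subarcs $a\subset\alpha$ and $b\subset\beta$ such that no component of $S^2\setminus(a\cup b)$ has area above $1-\eps$. To such a pair they attach a set of equators that avoid $a$ and cross $b$ in a controlled way. Bounding the diameter of this set, and exchanging the roles of $a$ and $b$, takes dual trees, area-preserving straightening maps and several case analyses.

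Theorem~\ref{thm:qm} becomes stronger as $\eps$ decreases, so we may assume that $\eps$ is small. Our observation is that one can then use the curves that miss $a\cup b$ altogether. This set is symmetric in $a$ and $b$, and is easily seen to have diameter at most $2$. It may be empty, but two estimates provide curves wherever they are needed:
\begin{itemize}
\item adding an edge to a graph in $S^2$ at worst halves the area of the largest complementary region;
\item if every two of three arcs leave a complementary region of area at least $1-\eps$, then all three together leave one of area at least $(1-3\eps)/2$.
\end{itemize}
Connectivity then comes down to the inequality $(1-\eps)/4>\eps$, and slimness of triangles to $(1-3\eps)/8>\eps$. This is carried out in Section~\ref{sec:hyp}. It gives hyperbolicity for $\eps<\frac1{11}$ only, whereas \cite{JW} covers all $\eps\le\frac12$, but this range yields Theorems~\ref{thm:diameter} and~\ref{thm:qm} for every $A$ and every $\eps$.

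\subsection*{From the graph to quasimorphisms.}
The loxodromic elements in Section~\ref{sec:graph}, the comparison of two values of $\eps$ in Section~\ref{sec:qm}, and the deduction of Theorem~\ref{thm:diameter} in Section~\ref{sec:frag} follow ideas of \cite{JW}. We include their proofs and quote no result from that paper. Our graph admits non-smooth curves, so both groups are treated at once, and the continuity criterion and extension theorem of Entov--Polterovich--Py \cite{EPP} are not needed. Apart from textbook facts, we rely on three general results, all also used in \cite{JW}: Lemma~\ref{lem:guess}, Theorem~\ref{thm:BF} and Proposition~\ref{prop:MM}.

\section{Preliminaries}

\subsection{Hyperbolic graphs.}
A connected graph carries the path metric $d$ with edges of length one, and $N_r$ denotes the closed $r$-neighbourhood. The graph is \emph{hyperbolic} if its geodesic triangles are uniformly slim. This property is invariant under quasi-isometry. We verify it with the guessing geodesics criterion of Masur--Schleimer \cite{MS}, in the form given by Bowditch \cite[Proposition~3.1]{Bow}.

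\begin{lemma}\label{lem:guess}
Suppose that to each pair of vertices $x,y$ of a graph there is assigned a connected subgraph $\LL(x,y)$ containing them. Suppose also that, for some constant $\lambda$,
\begin{enumerate}
\item $\LL(x,y)$ has diameter at most $\lambda$ in the graph whenever $d(x,y)\le1$, and
\item $\LL(x,y)\subset N_\lambda(\LL(x,z)\cup\LL(z,y))$ for all $x,y,z$.
\end{enumerate}
Then the graph is hyperbolic.
\end{lemma}

\subsection{Quasimorphisms.}
A real function $\varphi$ on a group is a \emph{quasimorphism} if its \emph{defect} $\sup_{g,h}|\varphi(gh)-\varphi(g)-\varphi(h)|$ is finite. It is \emph{homogeneous} if $\varphi(g^k)=k\varphi(g)$ for all $g$ and all $k\in\Z$. An isometry $g$ of a graph is \emph{loxodromic} if, for a vertex $x$ and some $c>0$, we have $d(x,g^kx)\ge c|k|$ for all $k$. The choice of $x$ does not matter.

\begin{theorem}[Bestvina--Fujiwara]\label{thm:BF}
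Let a group $H$ act by isometries on a hyperbolic graph, let $x$ be a vertex, and let $f,g\in H$ be loxodromic. Suppose that for every $B$ there is $M$ such that, for all $h\in H$ and $i,j\in\Z$,
\begin{equation}\label{eq:indep}
g^ix,\ g^jx\in N_B(h\langle f\rangle x)\quad\Longrightarrow\quad|i-j|\le M.
\end{equation}
Then $H$ has infinitely many linearly independent homogeneous quasimorphisms $\varphi$ satisfying
\begin{equation}\label{eq:disp}
|\varphi(h)|\le d(y,hy)\qquad\text{for every $h\in H$ and every vertex $y$.}
\end{equation}
\end{theorem}

This is \cite[Theorem~1]{BF}, since \eqref{eq:indep} implies that $f$ and $g$ are independent and that $g\not\sim f$ in the sense of that paper. The bound \eqref{eq:disp} is read off from the construction in \cite[Section~2]{BF}. The quasimorphisms produced there, which are linearly independent modulo bounded functions, have the form $h\mapsto c_w(x,hx)-c_{w^{-1}}(x,hx)$, and by definition both terms lie between $0$ and $d(x,hx)$. Their homogenisations are therefore bounded in absolute value by $\lim_k d(x,h^kx)/k\le d(y,hy)$.

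\subsection{Curve graphs.}
Let $W$ be a sphere with $n\ge5$ holes. The vertices of the \emph{curve graph} $\mathcal C(W)$ are the isotopy classes of curves in $W$ with at least two holes on each side. Classes with disjoint representatives are adjacent, and we write $d_W$ for the metric.

\begin{proposition}[Masur--Minsky \cite{MM}]\label{prop:MM}
Every pseudo-Anosov mapping class of $W$ is loxodromic on $\mathcal C(W)$.
\end{proposition}

\subsection{Faces and polygonal graphs.}
A \emph{face} of a compact set $K\subsetneq S^2$ is a component of $S^2\setminus K$. We write
\[
m(K)=\text{the largest area of a face of }K.
\]
Enlarging $K$ cannot increase $m(K)$. A curve or graph in $S^2$ is \emph{polygonal} if it is a finite union of great-circle arcs, and a closed disk is polygonal if its boundary is. A finite union of polygonal curves is a finite graph of area zero, so no transversality assumptions will be needed. We use three standard facts of plane topology.
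\begin{enumerate}
\item[(T1)] A connected open set $U$ contains closed polygonal disks of every area in $(0,\area(U))$.
\item[(T2)] A face $F$ of a non-empty compact connected set is an open disk. Every compact subset of $F$ lies in the interior of a closed polygonal disk contained in $F$.
\item[(T3)] Adding an edge $e$ to a polygonal graph $K$ divides at most one face, into at most two pieces. Hence $m(K\cup e)\ge m(K)/2$.
\end{enumerate}

\section{A graph of balanced curves}\label{sec:graph}

\subsection{Definition and statement.}
In this section and the next we fix $0<\eps<\frac1{11}$.

\begin{definition}
The vertices of the graph $X_\eps$ are the curves whose two sides have area strictly greater than $\eps$. Two vertices are adjacent when they are disjoint.
\end{definition}

This is a variant of the graph in \cite[Remark~3.3]{JW}. The group $G$ acts on it by isometries.

\begin{theorem}\label{thm:hyp}
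The graph $X_\eps$ is connected and hyperbolic.
\end{theorem}

The proof is in Section~\ref{sec:hyp} and does not use the rest of this section.

\subsection{Witnesses and loxodromic elements.}
As in \cite{JW}, we bound distances from below by projecting to a subsurface that every vertex must cut. Such subsurfaces, now called witnesses, go back to \cite{MS}.

\begin{lemma}\label{lem:lox}
Some $f\in\Ham(S^2)$ is loxodromic on $X_\eps$ and restricts to the identity on a disk.
\end{lemma}

\begin{proof}
Choose $n\ge7$ with $\frac2{n+1}<\eps$, and disjoint smooth closed disks $D_1,\dots,D_n$ of area $\frac1{n+1}$. The complement $W$ of their interiors also has area $\frac1{n+1}$.

A Dehn twist in $W$ is represented by an area-preserving map $(\theta,t)\mapsto(\theta+\rho(t),t)$ supported in a thin annulus on which $\omega=d\theta\wedge dt$. Some product of Dehn twists and their inverses is pseudo-Anosov \cite[Theorem~14.1]{FM}. So there is a symplectomorphism $f$ of $S^2$, supported in $W$, whose class on $W$ is pseudo-Anosov. Like every symplectomorphism of $S^2$, it is Hamiltonian.

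Call a smooth properly embedded arc in $W$ a \emph{bridge} if it joins two different disks $D_i$ and $D_j$. A bridge determines a vertex of $\mathcal C(W)$, the boundary of a thin neighbourhood of its union with $D_i$ and $D_j$. Disjoint bridges determine vertices at distance at most $2$. Indeed, the two bridges and their disks leave at most two faces. As $n\ge7$, one of these contains two further disks, and hence a curve surrounding just those two.

For a vertex $\gamma$ of $X_\eps$, let $\pi(\gamma)\subset\mathcal C(W)$ be the set of vertices determined by bridges disjoint from $\gamma$. Each side of $\gamma$ has area greater than $\frac2{n+1}$, so it meets at least two of the disks. Being open and connected, it contains a bridge. Two bridges on opposite sides are disjoint, and two on the same side both miss a bridge on the other side. Hence $\pi(\gamma)$ is non-empty and has diameter at most $4$. If $\gamma'$ is adjacent to $\gamma$, then it misses one side of $\gamma$, so $\pi(\gamma)\cap\pi(\gamma')\ne\emptyset$.

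Take $u\in\pi(\gamma)$. Then $f^ku\in\pi(f^k\gamma)$, and following a geodesic from $\gamma$ to $f^k\gamma$ gives
\[
d_W(u,f^ku)\le4\bigl(d(\gamma,f^k\gamma)+1\bigr).
\]
By Proposition~\ref{prop:MM}, $f$ is loxodromic on $X_\eps$.
\end{proof}

\section{Hyperbolicity of the graph}\label{sec:hyp}

\subsection{Large sets and guessed geodesics.}
Let $Y$ be the subgraph of $X_\eps$ spanned by its polygonal vertices. For a compact set $K$, put
\[
K^\perp=\{\text{vertices of $Y$ disjoint from $K$}\}.
\]
Enlarging $K$ shrinks $K^\perp$. By (T1), a face of area greater than $\eps$ contains a polygonal disk with area in $(\eps,\frac12)$, so
\begin{equation}\label{eq:nonempty}
m(K)>\eps\quad\Longrightarrow\quad K^\perp\ne\emptyset.
\end{equation}
Call $K$ \emph{small} if $m(K)\ge1-\eps$, and \emph{large} otherwise. The empty set is small, compact subsets of small sets are small, and every vertex of $X_\eps$ is large. Largeness plays the role of admissibility in \cite{JW}.

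A \emph{segment} of a curve is the empty set, a non-degenerate closed subarc, or the whole curve. When a polygonal curve is divided into edges, any segment made of edges can be grown to the whole curve, or shrunk to the empty set, one edge at a time through segments.

\begin{definition}
For vertices $\alpha,\beta$ of $Y$, let $\LL(\alpha,\beta)$ be the subgraph of $Y$ spanned by $\alpha$, $\beta$ and all the sets $(a\cup b)^\perp$, where $a\subset\alpha$ and $b\subset\beta$ are segments and $a\cup b$ is large.
\end{definition}

Note that $\LL(\alpha,\beta)=\LL(\beta,\alpha)$, and that this graph contains $\alpha^\perp$ and $\beta^\perp$.

\subsection{A criterion for small distance.}

\begin{lemma}\label{lem:near}
Let $K$ be a large compact connected set. Any two vertices $\gamma,\gamma'$ of $X_\eps$ that miss $K$ have a common neighbour in $K^\perp$.
\end{lemma}

\begin{proof}
The set $K$ lies on one side of $\gamma$, so the closure $E$ of the other side lies in a face $F$ of $K$. The curve $\gamma'$ either lies in $F$ or misses $F$. By (T2) there is a closed polygonal disk $D\subset F$ whose interior contains $E$, and also contains $\gamma'$ if $\gamma'\subset F$. Then $\partial D$ misses $K$, $\gamma$ and $\gamma'$. It is a vertex because
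\[
\eps<\area(E)\le\area(D)\le\area(F)<1-\eps.\qedhere
\]
\end{proof}

We draw two consequences. First, taking $K$ to be a vertex, we can replace the interior vertices of a path in $X_\eps$ by polygonal ones, one after another. So $Y$ is isometrically embedded in $X_\eps$. By \eqref{eq:nonempty}, every vertex of $X_\eps$ has a neighbour in $Y$. \emph{It therefore suffices to prove Theorem~\ref{thm:hyp} for $Y$.}

Second, let $a\subset\alpha$ and $b\subset\beta$ be segments with $a\cup b$ large. Two disjoint arcs do not separate the sphere, so either $a\cup b$ is connected, or $a=\alpha$, or $b=\beta$. Applying the lemma to $a\cup b$, $\alpha$ or $\beta$ respectively, we find that
\begin{equation}\label{eq:near}
\text{any two vertices of $(a\cup b)^\perp$ have a common neighbour in $\LL(\alpha,\beta)$.}
\end{equation}

\subsection{The complement of three arcs.}
The next lemma is the reason that triangles are slim. Its topological content is a variant of Kuratowski's classical theorem on three continua \cite{Kur}, and we prove it directly.

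\begin{lemma}\label{lem:three}
Let $a,b,c$ be subgraphs of a polygonal graph, each connected or empty. If $a\cup b$, $b\cup c$ and $c\cup a$ are small, then
\[
m(a\cup b\cup c)\ge\frac{1-3\eps}2.
\]
\end{lemma}

\begin{proof}
For each of the three pairwise unions choose a face of area at least $1-\eps$, and let $U$ be the intersection of these faces. Then $U$ misses $\Gamma=a\cup b\cup c$ and has area at least $1-3\eps$. It is enough to show that the number $k$ of faces of $\Gamma$ meeting $U$ is at most $2$.

Let $Z$ be the space of $1$-cycles of $\Gamma$ with coefficients in $\Z/2$. Let $Z'$ be the subspace spanned by the cycles that lie in one of the three pairwise unions. A cycle $z$ determines a colouring of the faces of $\Gamma$ by $\Z/2$, unique up to adding a constant, in which the colour changes exactly across the edges of $z$. Every colouring arises in this way. Keeping only the faces that meet $U$, we get a linear surjection
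\[
Z\longrightarrow(\Z/2)^k/\text{constants}.
\]
The colouring of a cycle in $a\cup b$ is constant on $U$, because $U$ lies in one face of $a\cup b$. The same holds for the other two unions. So the surjection kills $Z'$, and $k-1\le\dim Z/Z'$.

It remains to see that $\dim Z/Z'\le1$. Choose vertices $p_{ab}\in a\cap b$, $p_{bc}\in b\cap c$ and $p_{ca}\in c\cap a$, whenever these intersections are non-empty. If $p_{ca}$ and $p_{ab}$ both exist, join them by a path $t_a$ in $a$, and define $t_b$ and $t_c$ likewise. The space $Z$ is spanned by closed edge paths. Cut such a path into pieces, each running in one of $a,b,c$. Wherever it switches between two of them, say from $a$ to $b$ at a vertex $q$, insert a detour from $q$ to $p_{ab}$ in $a$ and back to $q$ in $b$. This changes the path by an element of $Z'$, and afterwards all switches occur at the chosen vertices. Each piece in $a$ is now congruent to $0$ or $t_a$ modulo $Z'$, according to its endpoints, and similarly for $b$ and $c$. What remains is a closed walk along the sides of a triangle, which modulo $2$ is either $0$ or $t_a+t_b+t_c$.
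\end{proof}

\subsection{Proof of connectivity.}

\begin{lemma}\label{lem:conn}
For all vertices $\alpha,\beta$ of $Y$, the graph $\LL(\alpha,\beta)$ is connected.
\end{lemma}

\begin{proof}
Let $\eta\in(a\cup b)^\perp$, where $a\cup b$ is large. We join $\eta$ to $\alpha$ within $\LL(\alpha,\beta)$. This suffices, since $\beta$ has a neighbour in $\beta^\perp$. Divide $\alpha\cup\beta$ into edges so that $\alpha,\beta,a,b$ are subgraphs. Keeping this subdivision fixed, we use induction on the number of edges of $b$.

If $b$ is empty, then $a=\alpha$ and $\eta$ is adjacent to $\alpha$. Otherwise remove an edge from $b$ to obtain a segment $b_0$. If $a\cup b_0$ is large, then the inductive hypothesis applies to $\eta\in(a\cup b_0)^\perp$.

If $a\cup b_0$ is small, grow $a$ one edge at a time. Since $\alpha$ is large, we reach consecutive segments $a_0\subset a_1$ containing $a$ such that $a_0\cup b_0$ is small and $a_1\cup b_0$ is large. The graph $a_1\cup b$ is obtained from $a_0\cup b_0$ by adding at most two edges, so (T3) gives
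\[
m(a_1\cup b)\ge\frac{1-\eps}4>\eps.
\]
By \eqref{eq:nonempty} there is $\eta'\in(a_1\cup b)^\perp$. It lies in $(a\cup b)^\perp$, so it is joined to $\eta$ by \eqref{eq:near}. It also lies in $(a_1\cup b_0)^\perp$, so it is joined to $\alpha$ by induction.
\end{proof}

\subsection{Proof of hyperbolicity.}
As in \cite{HPW,PrS,JW}, we follow a third curve until it first forms a large set with one of two given segments.

\begin{lemma}\label{lem:slim}
For all vertices $\alpha,\beta,\gamma$ of $Y$, every vertex $\eta$ of $\LL(\alpha,\beta)$ is within distance $2$ of $\LL(\alpha,\gamma)\cup\LL(\gamma,\beta)$.
\end{lemma}

\begin{proof}
This is clear for $\eta=\alpha$ and $\eta=\beta$, so let $\eta\in(a\cup b)^\perp$ with $a\cup b$ large. Divide $\alpha\cup\beta\cup\gamma$ into edges so that $\alpha,\beta,\gamma,a,b$ are subgraphs.

Shrink $a$ and $b$, removing one edge from one of them at each step, until their union first becomes small. Let $(a_1,b_1)$ and $(a_0,b_0)$ be the pairs of segments just before and just after the last step. Thus $a_1\cup b_1$ is large, $a_0\cup b_0$ is small, and $\eta\in(a_1\cup b_1)^\perp$.

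Next grow a segment $c$ of $\gamma$ from the empty set, one edge at a time, until one of $a_0\cup c$ and $b_0\cup c$ first becomes large. Both are small at the start, and both are large when $c=\gamma$. Let $c_0\subset c_1$ be the last two segments.

Lemma~\ref{lem:three} applies to $a_0,b_0,c_0$. The graph $a_1\cup b_1\cup c_1$ is obtained from their union by adding at most two edges. Hence, by (T3) and because $\eps<\frac1{11}$,
\[
m(a_1\cup b_1\cup c_1)\ge\frac{1-3\eps}8>\eps.
\]
By \eqref{eq:nonempty} there is $\eta'\in(a_1\cup b_1\cup c_1)^\perp$. It misses both $a_0\cup c_1$ and $b_0\cup c_1$, one of which is large, so it belongs to $\LL(\alpha,\gamma)\cup\LL(\gamma,\beta)$. Both $\eta$ and $\eta'$ lie in $(a_1\cup b_1)^\perp$, so $d(\eta,\eta')\le2$ by \eqref{eq:near}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
By Lemma~\ref{lem:conn}, the subgraphs $\LL(\alpha,\beta)$ are connected, and hence so is $Y$. If $\alpha$ and $\beta$ are equal or disjoint, then a large union $a\cup b$ contains $\alpha$ or $\beta$. In that case every vertex of $\LL(\alpha,\beta)$ is within distance $1$ of $\alpha$ or $\beta$, which gives the first condition of Lemma~\ref{lem:guess}. Lemma~\ref{lem:slim} gives the second. So $Y$ is hyperbolic, and the theorem follows.
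\end{proof}

\section{Constructing the quasimorphisms}\label{sec:qm}

\subsection{Applying the Bestvina--Fujiwara criterion.}
The use of two scales in the next proof is due to Jia and Webb.

\begin{proposition}\label{prop:qm}
For $0<\eps<\frac1{11}$, the group $G$ has infinitely many linearly independent homogeneous quasimorphisms that satisfy \eqref{eq:disp} on $X_\eps$.
\end{proposition}

\begin{proof}
Take $f$ from Lemma~\ref{lem:lox}. It is the identity on a disk, so it fixes a vertex of $X_{\eps'}$ for some $0<\eps'<\eps$. By the same lemma, some $g\in\Ham(S^2)$ is loxodromic on $X_{\eps'}$. Write $d$ and $d'$ for the metrics of $X_\eps$ and $X_{\eps'}$. Since $X_\eps$ is a subgraph of $X_{\eps'}$, we have $d'\le d$, and so $g$ is loxodromic on $X_\eps$ too.

Fix a vertex $x$ of $X_\eps$, and $c>0$ with $d'(x,g^kx)\ge c|k|$ for all $k$. The orbit $\langle f\rangle x$ has finite $d'$-diameter $R$, as does each translate $h\langle f\rangle x$ with $h\in G$. If $g^ix$ and $g^jx$ are within $d$-distance $B$ of such a translate, then
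\[
c|i-j|\le d'(g^ix,g^jx)\le2B+R.
\]
This is \eqref{eq:indep}, so Theorems~\ref{thm:hyp} and~\ref{thm:BF} give the result.
\end{proof}

\subsection{Stabilisers and continuity.}
Both remaining properties follow from \eqref{eq:disp}. For continuity we use Shtern's argument that a homogeneous quasimorphism bounded near the identity is continuous \cite{Sht}; see also \cite{EPP,BHW}.

\begin{proof}[Proof of Theorem~\ref{thm:qm}]
Given $\eps>0$, choose $0<\delta<\min(\eps,\frac1{11})$, and let $\varphi$ be one of the quasimorphisms that Proposition~\ref{prop:qm} provides for $X_\delta$. Every $\eps$-balanced curve is a vertex of $X_\delta$, so $\varphi$ vanishes on its stabiliser by \eqref{eq:disp}.

Fix adjacent vertices $\alpha,\beta$ of $X_\delta$. The set $V=\{h\in G:h\alpha\cap\beta=\emptyset\}$ is a $C^0$-neighbourhood of the identity, and $|\varphi(h)|\le d(\alpha,h\alpha)\le2$ for $h\in V$. Let $D$ be the defect of $\varphi$, and fix $f\in G$ and $k\ge1$. For every $g$ sufficiently $C^0$-close to $f$ we have $f^{-k}g^k\in V$, and then
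\[
|\varphi(g)-\varphi(f)|=\frac{|\varphi(g^k)-\varphi(f^k)|}k\le\frac{2+D}k.
\]
As $k$ is arbitrary, $\varphi$ is continuous at $f$.
\end{proof}

\section{The fragmentation metric on equators}\label{sec:frag}

We finish with Khanevsky's argument \cite{Kha}, as adapted in \cite{JW}. It applies to either choice of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
Choose $0<\eps<\min(1-A,\frac12)$. Take a non-zero quasimorphism $\varphi$ as in Theorem~\ref{thm:qm}, with defect $D$, and take $f\in G$ with $\varphi(f)\ne0$. If $h$ is supported in a disk of area at most $A$, then by (T1) it is the identity on a closed polygonal disk of area $\eps$. It therefore fixes an $\eps$-balanced curve, and $\varphi(h)=0$.

Let $\alpha$ be an equator, and suppose that $f^k\alpha=h_1\cdots h_N\alpha$, where $k\ge1$ and each $h_i$ is supported in a disk of area at most $A$. Then $f^k=h_1\cdots h_Ns$ for some $s$ that stabilises $\alpha$. Since $\varphi$ vanishes on all $N+1$ factors, we get $k|\varphi(f)|\le ND$. Hence $d_A(\alpha,f^k\alpha)\to\infty$ as $k\to\infty$.
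\end{proof}

\end{document}
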